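\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm,times}
\usepackage[letterpaper,margin=1.2in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{{\bf H}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Existence of Nash equilibrium quantum states\\ for any number of players}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Each of $n$ players feeds a pure state into one input of a unitary process, and each wants to maximize the probability of a favorite outcome when the output is measured. We prove that this game has a Nash equilibrium in pure states for every process, every choice of favorites and every list of input dimensions, with the possible exceptions of $2\times2\times3\times4$ and $3\times5\times6$. In particular, an equilibrium always exists when the players hold registers of qubits, or of qudits of a common dimension. The proof expresses a signed count of the equilibria as an integral of Laguerre polynomials and shows that this integral vanishes in exactly those two cases. For almost every process on $n$ qubits, one per player, there are at least $(e^{-2}+o(1))\,n!$ equilibria. Existence can fail if amplitudes are restricted to be real, or if one player has two favorite outcomes.
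\end{abstract}

\section{Introduction}

A quantum computation or communication protocol turns input states into an output state, and a measurement turns that state into data. When the inputs are controlled by parties who want different outcomes, the natural notion of an optimal input is a Nash equilibrium. If the parties may prepare mixed states, their strategy sets are convex and an equilibrium exists by the usual fixed-point theorems \cite{Glicksberg,Meyer}. Pure states form projective spaces, to which those theorems do not apply. Must there still be an equilibrium in which every party prepares a pure state?

Khan and Phoenix \cite{KP1,KP2} formulated this game for two qubits, derived conditions on its equilibria, and proposed the extension to $n$ qubits. Khan \cite{Khan} considered $n$ players, called the output at equilibrium a \emph{Nash equilibrium quantum state}, and proposed to classify quantum data by means of it. His existence argument uses the projection theorem for Hilbert spaces. That theorem gives a nearest point to each target separately, but it does not give one play that serves all the players. Khan and Humble \cite{KH} later took the complex overlap as the payoff and appealed to the Nash embedding theorem. Their argument needs a retraction of a ball onto a copy of the space of pure strategies, which cannot exist because that space is not contractible. They also note that their method gives no guarantee for payoffs built from measurement probabilities. Lin, Bulchandani and Sondhi \cite{LBS} construct pure equilibria for special families of observables, and remark that the standard topological arguments do not extend readily to pure states. We know of no earlier general existence theorem for this game.

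Theorem~\ref{thm:main} below proves existence for any number of players and for all input dimensions apart from two lists, which we leave open. Theorem~\ref{thm:count} bounds the number of equilibria from below and shows that they are stable for almost every process.

The method has several precedents. Pure equilibria have been sought through Lefschetz theory \cite{Tesfatsion}. Friedland and Ottaviani \cite{FO} counted singular vector tuples of a tensor by a top Chern class, and Abo, Portakal and Sodomaco \cite{APS} treated totally mixed equilibria of classical games in the same way. The classical count \cite{MM} is an integral of Laguerre polynomials \cite{EG,Vidunas}. Our bundle is a Hermitian counterpart of the one in \cite{FO}. The sections that arise here are not holomorphic, so their zeros carry signs and can cancel. Most of the work lies in finding exactly when the cancellation is complete.

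\section{The quantum system}

Let $n\ge2$, let $d_1,\dots,d_n\ge2$, and put
\[
\HH=\C^{d_1}\otimes\cdots\otimes\C^{d_n},\qquad m_k=d_k-1,\qquad N=m_1+\cdots+m_n .
\]
We call $d_1\times\cdots\times d_n$ the \emph{format} and disregard the order of its factors. Inner products are linear in the second argument. The angle between unit vectors is defined by $\cos\theta_{(p,q)}=|\langle p,q\rangle|$, so a measurement of $q$ in an orthonormal basis containing $b$ returns $b$ with probability $\cos^2\theta_{(q,b)}$.

Product states are parametrized by the compact complex manifold
\[
X=\C P^{m_1}\times\cdots\times\C P^{m_n},
\]
of complex dimension $N$. We represent $x\in X$ by unit vectors $x_1,\dots,x_n$ and write $\psi(x)=x_1\otimes\cdots\otimes x_n$. Replacing the factor $x_k$ by $y\in\C^{d_k}$ gives the vector $\psi(y,x_{-k})$. The subspaces
\[
\Lambda(x)=\C\,\psi(x),\qquad W_k(x)=\{\psi(y,x_{-k}) : y\perp x_k\}\quad(1\le k\le n)
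\]
do not depend on the representatives. They are mutually orthogonal, and $\dim W_k(x)=m_k$. As $x$ varies they form smooth complex vector bundles $\Lambda,W_1,\dots,W_n$ over $X$. The sum $W=W_1\oplus\cdots\oplus W_n$ has rank $N$.

\section{Gaming the quantum system}

A game consists of a unitary operator $G$ on $\HH$ and unit vectors $b_1,\dots,b_n\in\HH$, the players' \emph{targets}. In \cite{KP2,Khan} the targets belong to an orthonormal basis of observable states. Here they may be arbitrary. Player $k$ chooses the pure state $x_k$, the play $x$ produces the output $G\psi(x)$, and the payoff to player $k$ is
\begin{equation}\label{eq:payoff}
u_k(x)=|\langle b_k,G\psi(x)\rangle|^2=|\langle f_k,\psi(x)\rangle|^2,\qquad f_k=G^\dagger b_k .
\end{equation}
Thus each player prefers outputs that make a smaller angle with his or her target. These are the preferences used in \cite{KP2} and in the closing example of \cite{Khan}.

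Inequality (5) of \cite{Khan}, read literally, asks for more: no deviation may bring the output closer to \emph{any} basis vector. In the present model no play has that property. The outcome probabilities sum to one, so the property would force each of them to be unchanged by every deviation of player $k$. But each amplitude is linear in $x_k$ and therefore vanishes for some deviation, so all the probabilities would be zero. We therefore work with (\ref{eq:payoff}), and return to full rankings of the outcomes in Sections~\ref{sec:generic} and~\ref{sec:class}.

\subsection{Nash equilibrium quantum states}

A play $x$ is a \emph{Nash equilibrium} if $u_k(y,x_{-k})\le u_k(x)$ for every $k$ and every unit vector $y\in\C^{d_k}$. It is \emph{strict} if equality holds only when $y$ is a multiple of $x_k$. The output $G\psi(x)$ of an equilibrium is a Nash equilibrium quantum state. Distinct plays produce distinct output states.

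\begin{lemma}\label{lem:reply}
A play $x$ is a Nash equilibrium if and only if $f_k\perp W_k(x)$ for every $k$. An equilibrium is strict if and only if all its payoffs are positive.
\end{lemma}

\begin{proof}
Write $\langle f_k,\psi(y,x_{-k})\rangle=\langle v,y\rangle$ with $v\in\C^{d_k}$. By the Cauchy--Schwarz inequality, $x_k$ maximizes $|\langle v,y\rangle|$ over unit vectors $y$ exactly when $v\in\C x_k$. This says that $\langle v,y\rangle=0$ for all $y\perp x_k$. The maximizer is unique up to phase exactly when $v\neq0$.
\end{proof}

\begin{theorem}\label{thm:main}
Suppose that the format is neither $2\times2\times3\times4$ nor $3\times5\times6$. Then for every $G$ and all targets $b_1,\dots,b_n$, the game has a Nash equilibrium in pure states.
\end{theorem}

Neither excluded format consists of powers of a single integer. The theorem therefore covers every way of dividing qubits, or qudits of one dimension, among any number of players. Its proof occupies the next two subsections.

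\subsection{A signed count of the equilibria}

Let $\sigma_k(x)$ be the restriction of the functional $\langle f_k,\cdot\rangle$ to $W_k(x)$. Then $\sigma=(\sigma_1,\dots,\sigma_n)$ is a smooth section of the dual bundle $W^*$. By Lemma~\ref{lem:reply}, its zeros are exactly the equilibria.

We use the following standard facts \cite{BT}. The top Chern class of a complex vector bundle is its Euler class. If the rank equals the complex dimension of the compact base, the integral of this class is the number of zeros, counted with signs $\pm1$, of any smooth section transverse to the zero section. In particular, if the integral is nonzero, then every smooth section has a zero.

For $a\ge0$ define
\begin{equation}\label{eq:p}
p_a(t)=\sum_{j=0}^{a}(-1)^{a-j}\binom{a+1}{j+1}\frac{t^j}{j!}=(-1)^aL_a^{(1)}(t),
\end{equation}
where $L_a^{(1)}$ is the generalized Laguerre polynomial, and put $p_{-1}=0$. For any list $m=(m_1,\dots,m_n)$ of nonnegative integers set
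\[
\eps(m)=\int_0^\infty e^{-t}\prod_k p_{m_k}(t)\,dt .
\]
The order of the entries is irrelevant. Zero entries may be deleted, since $p_0=1$.

\begin{proposition}\label{prop:euler}
$\displaystyle\int_X c_N(W^*)=\eps(m_1,\dots,m_n)$.
\end{proposition}

\begin{proof}
Let $L_k$ be the line bundle with fiber $\C x_k$. Put $h_k=c_1(L_k^*)$ and $h=h_1+\cdots+h_n$. Then $h_k^{d_k}=0$, $\int_X\prod_k h_k^{m_k}=1$, and $c_1(\Lambda^*)=h$. The bundle $\Lambda\oplus W_k$ is a direct sum of $d_k$ copies of $\bigotimes_{j\ne k}L_j$. The Whitney formula gives
\[
c(W_k^*)=\frac{(1+h-h_k)^{d_k}}{1+h}
=\sum_{j=0}^{m_k}\binom{m_k+1}{j+1}(-h_k)^{m_k-j}(1+h)^j .
\]
The top class $c_{m_k}(W_k^*)$ is obtained by replacing $(1+h)^j$ with $h^j$, and $c_N(W^*)$ is the product of these top classes. For $0\le j_k\le m_k$ and $J=\sum_k j_k$,
\[
\int_X h^{J}\prod_k h_k^{m_k-j_k}=\frac{J!}{\prod_k j_k!}
=\int_0^\infty e^{-t}\prod_k\frac{t^{j_k}}{j_k!}\,dt .
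\]
Expanding the product and comparing with (\ref{eq:p}) proves the formula.
\end{proof}

\subsection{When the count vanishes}

The recurrence and the orthogonality relation of the Laguerre polynomials \cite[\S5.1]{Szego} read
\begin{gather}
t\,p_a=(a+1)(p_{a+1}+2p_a+p_{a-1}),\label{eq:rec}\\
\int_0^\infty te^{-t}p_ap_b\,dt=(a+1)\delta_{ab}.\label{eq:orth}
\end{gather}
By (\ref{eq:p}), $p_a$ has leading coefficient $1/a!$ and constant term $(-1)^a(a+1)$. Its moments are
\begin{equation}\label{eq:mom}
\int_0^\infty e^{-t}p_a\,dt=(-1)^a,\qquad
\int_0^\infty e^{-t}t^jp_a\,dt=j!\binom{j-1}{a}\quad(j\ge1).
\end{equation}
The first follows from (\ref{eq:p}) and the binomial theorem. The second follows by integrating by parts in the Rodrigues formula $a!\,te^{-t}p_a=(-d/dt)^a(t^{a+1}e^{-t})$.

We also need the auxiliary numbers
\[
K(m)=\int_0^\infty te^{-t}\prod_k p_{m_k}(t)\,dt .
\]
These are the degrees of hyperdeterminants \cite[Ch.~14]{GKZ}, and their nonnegativity is classical (see \cite{FZ}). We derive the properties we use directly. The sum of the entries of a list $r$ is denoted by $|r|$.

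\begin{lemma}\label{lem:large}
Let $r$ be a list with $|r|=M$. Then
\begin{align}
\eps(a,r)&=(-1)^{a+M}\prod_i(r_i+1) &&\text{if } a\ge M,\label{eq:dom}\\
\eps(M-1,r)&=\frac{M!}{\prod_i r_i!}-\prod_i(r_i+1) &&\text{if } M\ge1,\label{eq:edge}\\
K(M,r)&=\frac{(M+1)!}{\prod_i r_i!}.\label{eq:Kedge}
\end{align}
\end{lemma}

\begin{proof}
The polynomial $\prod_i p_{r_i}$ has degree $M$, leading coefficient $1/\prod_i r_i!$ and constant term $(-1)^M\prod_i(r_i+1)$. The moments (\ref{eq:mom}) vanish for $1\le j\le a$. Hence only the constant term contributes to (\ref{eq:dom}), only the constant and leading terms contribute to (\ref{eq:edge}), and only the leading term contributes to (\ref{eq:Kedge}).
\end{proof}

The next lemma describes the effect of moving one dimension from a smaller player to a larger one.

\begin{lemma}\label{lem:move}
For $a\ge b\ge1$ and any list $R$, possibly empty,
\begin{gather}
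K(a,b,R)\ge K(a+1,b-1,R)\ge0,\label{eq:Kmove}\\
\eps(a,b,R)\ge\eps(a+1,b-1,R)+\eps(a-b,R)
+\Big(\frac1b-\frac1{a+1}\Big)K(a,b-1,R).\label{eq:Emove}
\end{gather}
Moreover $K\ge0$ on all lists.
\end{lemma}

\begin{proof}
Put $\Delta(a,b)=p_ap_b-p_{a+1}p_{b-1}$. By (\ref{eq:rec}),
\begin{align*}
\Delta(a,b)-\Delta(a-1,b-1)&=p_a(p_b+p_{b-2})-p_{b-1}(p_{a+1}+p_{a-1})\\
&=t\Big(\frac1b-\frac1{a+1}\Big)p_ap_{b-1}.
\end{align*}
Since $\Delta(a-b,0)=p_{a-b}$, telescoping gives
\begin{equation}\label{eq:id}
p_ap_b=p_{a+1}p_{b-1}+p_{a-b}
+t\sum_{i=0}^{b-1}\Big(\frac1{b-i}-\frac1{a+1-i}\Big)p_{a-i}\,p_{b-1-i}.
\end{equation}
All coefficients on the right are positive.

Let $\mathcal C$ be the cone of nonnegative linear combinations of $p_0,p_1,\dots$. It is closed under multiplication by $t$, by (\ref{eq:rec}). It is closed under products, by (\ref{eq:id}) and induction on $b$. By (\ref{eq:orth}) with $b=0$, we have $\int_0^\infty te^{-t}g\,dt\ge0$ for all $g\in\mathcal C$. In particular $K\ge0$.

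Now multiply (\ref{eq:id}) by $\prod_j p_{R_j}$. Integrating against $te^{-t}$ and dropping nonnegative terms gives (\ref{eq:Kmove}). Integrating against $e^{-t}$ and dropping the terms with $i\ge1$ gives (\ref{eq:Emove}).
\end{proof}

\begin{proposition}\label{prop:sign}
Let $m_1\ge\cdots\ge m_n\ge1$ and $N=|m|$. If $N$ is even, then $\eps(m)>0$. If $N=2s+1$, then
\begin{itemize}
\item $\eps(m)<0$ when $m_1>s$, and when $m$ is $(s,s,1)$, $(2,1,1,1)$, $(3,2,2)$ or $(4,3,2)$;
\item $\eps(m)=0$ when $m$ is $(3,2,1,1)$ or $(5,4,2)$;
\item $\eps(m)>0$ in every other case.
\end{itemize}
\end{proposition}

\begin{proof}
\emph{Step 1: even $N$.} Applying (\ref{eq:Emove}) $b$ times and using $K\ge0$ gives
\[
\eps(a,b,R)\ge\sum_{i=0}^{b}\eps(a-b+2i,R).
\]
The lists on the right are shorter and have even sum. A list with one even entry has $\eps=1$ by (\ref{eq:mom}). Induction on the length proves $\eps(m)>0$.

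From now on $N=2s+1$. If $m_1>s$, then $\eps(m)<0$ by (\ref{eq:dom}). Call a list \emph{$s$-balanced} if its sum is $2s+1$ and no entry exceeds $s$. Such a list has at least three positive entries. It remains to treat these lists.

\medskip
\emph{Step 2: $m_1=s$.} Here $r=(m_2,\dots,m_n)$ is a partition of $s+1$ with at least two parts. By (\ref{eq:edge}), $\eps(m)$ has the sign of $\rho(r)-1$, where
\[
\rho(r)=\frac{|r|!}{\prod_i(r_i+1)!}.
\]
Raising $r_i$ by one multiplies $\rho$ by $(|r|+1)/(r_i+2)$, which exceeds $1$ if the other parts sum to at least $2$. Appending a part $1$ multiplies $\rho$ by $(|r|+1)/2>1$. Apart from $(s,1)$, $(1,1,1)$, $(2,2)$ and $(3,2)$, every partition with at least two parts is reached by zero or more such strictly increasing steps from one of
\[
(2,1,1),\qquad(4,2),\qquad(3,3),\qquad(1,1,1,1).
\]
The values of $\rho$ on these four are $1$, $1$, $5/4$ and $3/2$. So $\eps$ vanishes at $(3,2,1,1)$ and $(5,4,2)$. It is positive on all other lists of this step, except for
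\begin{equation}\label{eq:neg}
\eps(s,s,1)=-(s+1),\quad \eps(2,1,1,1)=-2,\quad \eps(3,2,2)=-3,\quad \eps(4,3,2)=-2,
\end{equation}
where the values come from (\ref{eq:edge}).

\medskip
\emph{Step 3: monotonicity.} We prove two statements about $s$-balanced lists $m$, by induction on $s$:
\begin{enumerate}
\item[(A)] if $m_1<s$, then $\eps(m)>\eps(m_1+1,m_2,\dots,m_{n-1},m_n-1)$;
\item[(B)] $\eps(m)\ge-(s+1)$.
\end{enumerate}
The move in (A) keeps the list $s$-balanced. We may repeat it, deleting zero entries, until the first entry is $s$. Hence (A) and Step 2 imply (B) for the same $s$. It is therefore enough to prove (A), assuming (B) for smaller values of $s$.

Put $a=m_1$, $b=m_n$ and $R=(m_2,\dots,m_{n-1})$, so that $1\le b\le a\le s-1$. By (\ref{eq:Emove}), it suffices to show
\begin{equation}\label{eq:goal}
\Big(\frac1b-\frac1{a+1}\Big)K(a,b-1,R)>-\eps(a-b,R).
\end{equation}
The list $(a,b-1,R)$ has sum $2s$ and largest entry $a$. By (\ref{eq:Kmove}), we may move $s-a$ units to its first entry, from whichever other entries we choose, without increasing $K$. The result is a list $(s,r)$ with $|r|=s$. By (\ref{eq:Kedge}), $K(s,r)$ is $s+1$ times the multinomial coefficient $s!/\prod_i r_i!$.

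The list $(b-1,R)$ has at least two positive entries. This is clear for $n\ge4$, and for $n=3$ we have $b=2s+1-m_1-m_2\ge3$. Since $s\ge2$, we can keep two entries of $r$ positive, and so
\begin{equation}\label{eq:K2}
K(a,b-1,R)\ge(s+1)s .
\end{equation}
If $n\ge4$ and $b\ge2$, then $s\ge3$ and we can keep three entries positive, and so
\begin{equation}\label{eq:K3}
K(a,b-1,R)\ge(s+1)s(s-1).
\end{equation}

Suppose $n=3$. By (\ref{eq:K2}), the left side of (\ref{eq:goal}) is at least
\[
(a-b+1)\,\frac{s(s+1)}{b(a+1)}>a-b+1 .
\]
By (\ref{eq:dom}), $|\eps(a-b,m_2)|=\min(a-b,m_2)+1\le a-b+1$. So (\ref{eq:goal}) holds.

Suppose $n\ge4$. Then $K(a,b-1,R)\ge(s+1)b(b+1)$, by (\ref{eq:K2}) if $b=1$ and by (\ref{eq:K3}) if $b\ge2$. Also $1/b-1/(a+1)\ge1/(b(b+1))$. So the left side of (\ref{eq:goal}) is at least $s+1$. The list $(a-b,R)$ is $(s-b)$-balanced: its sum is $2(s-b)+1$, we have $a-b\le s-b$, and
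\[
2m_2+2b\le m_1+m_2+m_{n-1}+m_n\le2s+1
\]
gives $m_2\le s-b$. By (B), the right side of (\ref{eq:goal}) is at most $s-b+1<s+1$. This proves (A).

\medskip
\emph{Step 4: $m_1<s$.} Repeating the move in (A) leads to a list $m'$ with first entry $s$ and $\eps(m)>\eps(m')$. The moves never change $m_2$, which is less than $s$, so $m'\ne(s,s,1)$. By Step 2, $\eps(m)>0$ unless $m'$ is one of the last three lists in (\ref{eq:neg}).

Each of those has second entry $s-1$. This forces $m_1=s-1$, so $m$ is one move away from $m'$. There are four such lists. For each, we expand the product of all factors but the first and apply (\ref{eq:mom}):
\begin{align*}
\eps(1,1,1,1,1)&=-16+48-96+72=8,\\
\eps(2,2,2,1)&=-18+108-252+180=18,\\
\eps(3,3,3)&=-16+144-320+200=8,\\
\eps(3,3,2,1)&=-24+300-800+600=76.
\end{align*}
All four are positive, which completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
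The lists $(3,2,1,1)$ and $(5,4,2)$ correspond to the two excluded formats. In any other format, Propositions~\ref{prop:euler} and~\ref{prop:sign} give $\int_Xc_N(W^*)\ne0$. Hence $\sigma$ has a zero, and by Lemma~\ref{lem:reply} this zero is a Nash equilibrium.
\end{proof}

\subsection{Number and stability of the equilibria}\label{sec:generic}

For two players the equilibria can be described by linear algebra. Let $d_1\le d_2$, and write the two amplitudes in (\ref{eq:payoff}) as $x_1^TF_1x_2$ and $x_1^TF_2x_2$. Lemma~\ref{lem:reply} requires $F_1x_2\in\C\bar x_1$ and $F_2^\dagger\bar x_1\in\C x_2$. If $F_1F_2^\dagger$ is invertible, the equilibria therefore correspond to its eigenlines $\C\bar x_1$. When the eigenvalues are distinct there are $d_1=|\eps(m_1,m_2)|$ of them. For more players, $|\eps(m)|$ is a lower bound for almost every game.

\begin{theorem}\label{thm:count}
Let $n\ge3$ and fix any targets $b_1,\dots,b_n$. For Haar-almost every $G$ the following hold.
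\begin{enumerate}
\item[(a)] The number of Nash equilibria is finite, at least $|\eps(m)|$, and congruent to $\eps(m)$ modulo $2$.
\item[(b)] Every equilibrium is strict.
\item[(c)] If Hermitian operators $M_k$ are sufficiently close to the projectors $b_kb_k^\dagger$, then the game with payoffs $\langle G\psi(x),M_kG\psi(x)\rangle$ has at least $|\eps(m)|$ strict equilibria in pure states.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $S(x)=\Lambda(x)\oplus W(x)$. The union $\bigcup_xS(x)$ is a closed cone in $\HH$. It is the smooth image of a manifold of real dimension $2(2N+1)$. Since $n\ge3$,
\[
\dim\HH=\prod_k(1+m_k)\ge1+N+\sum_{j<k}m_jm_k+m_1m_2m_3\ge2N+2 ,
\]
so this cone has measure zero. For Haar-random $G$, each $f_k=G^\dagger b_k$ is uniform on the unit sphere. Hence the set $\Omega$ of those $G$ for which no $f_k$ lies in the cone is open and has full measure.

Fix a player $j$. Put $U_j=\Lambda\oplus W_j$ and $U_k=W_k$ for $k\ne j$. Restricting $\langle f_k,\cdot\rangle$ to $U_k$ for each $k$ defines a section $\sigma^{(j)}$ of $\Lambda^*\oplus W^*$. We claim that for $G\in\Omega$ and any $x$, the derivative of $\sigma^{(j)}(x)$ with respect to $G$ is surjective.

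Let $v_k\ne0$ be the component of $f_k$ orthogonal to $S(x)$. Given vectors $\eta_k\in U_k(x)$, the operator
\[
A=\sum_k\big(\eta_kv_k^\dagger-v_k\eta_k^\dagger\big)
\]
is anti-Hermitian. Along the path $Ge^{-\tau A}$, the vector $f_k$ has velocity $Af_k$ at $\tau=0$. The spaces $U_k(x)$ are orthogonal to one another and to all the $v_l$. So the projection of $Af_k$ to $U_k(x)$ is $\|v_k\|^2\eta_k$, which proves the claim. Surjectivity follows also for $\sigma$, which is a component of $\sigma^{(j)}$.

By the parametric transversality theorem \cite[Ch.~2]{GP}, the sections $\sigma,\sigma^{(1)},\dots,\sigma^{(n)}$ are all transverse to the zero section for almost every $G\in\Omega$. Then $\sigma$ has finitely many zeros, and their signs sum to $\eps(m)$. This gives (a). Each $\sigma^{(j)}$ is a transverse section of a bundle of rank $N+1$, so it has no zeros. Thus no equilibrium has $u_j=0$, and Lemma~\ref{lem:reply} gives (b).

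For (c), let $P_x$ be the orthogonal projection onto $\Lambda(x)$. Consider the section of $\bigoplus_k{\rm Hom}(W_k,\Lambda)$ whose $k$th component is $w\mapsto P_xG^\dagger M_kGw$. It vanishes at $x$ exactly when each $x_k$ is an eigenvector of the Hermitian form
\[
y\longmapsto\langle G\psi(y,x_{-k}),M_kG\psi(y,x_{-k})\rangle .
\]
When $M_k=b_kb_k^\dagger$, the $k$th component is $\sigma_k(x)\otimes P_xf_k$. By (b), $P_xf_k\ne0$ at every equilibrium, so every equilibrium is a nondegenerate zero of this section. By the implicit function theorem, each of these finitely many zeros persists under small changes of the $M_k$. Before the change, $x_k$ belongs to the simple eigenvalue $u_k(x)>0$ and all other eigenvalues are zero. By continuity, the perturbed $x_k$ still belongs to a simple largest eigenvalue. It is therefore the unique best reply.
\end{proof}

For $n$ players with one qubit each, $p_1=t-2$ gives
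\[
\eps(1,\dots,1)=\int_0^\infty e^{-t}(t-2)^n\,dt=n!\sum_{j=0}^n\frac{(-2)^j}{j!}=\big(e^{-2}+o(1)\big)\,n! .
\]
For $n=3,4,5,6,7$, almost every game thus has at least $2,8,8,112,656$ equilibria, respectively.

Theorem~\ref{thm:count} also applies to players who rank all the outcomes of a basis, as in \cite{Khan}. By (b), the equilibria survive if lower-ranked outcomes are used to break ties. By (c), they move only slightly if lower-ranked outcomes receive sufficiently small utilities in any prescribed order.

\section{Optimal quantum data classification}\label{sec:class}

The scheme of \cite{Khan} assigns types to states by comparing them with a Nash equilibrium quantum state $q^*$. To make it precise, say that $q$ has \emph{type $b_k$} if $\theta_{(q,b_k)}\le\theta_{(q^*,b_k)}$. Theorem~\ref{thm:main} supplies the state $q^*$ for every process outside the two excluded formats. The following restatement of Lemma~\ref{lem:reply} shows in what sense the resulting thresholds are optimal.

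\begin{proposition}\label{prop:class}
The output $q^*=G\psi(x)$ is a Nash equilibrium quantum state if and only if
\begin{equation}\label{eq:pyth}
\cos\theta_{(q,b_k)}=\cos\theta_{(q,q^*)}\,\cos\theta_{(q^*,b_k)}
\end{equation}
for every $k$ and every state $q=G\psi(y,x_{-k})$ that player $k$ can reach alone.
\end{proposition}

\begin{proof}
Write $y=\langle x_k,y\rangle x_k+y'$ with $y'\perp x_k$. Since $G$ is unitary, $\cos\theta_{(q,q^*)}=|\langle x_k,y\rangle|$. At an equilibrium, $y'$ contributes nothing to $\langle b_k,q\rangle$, and (\ref{eq:pyth}) follows. Conversely, (\ref{eq:pyth}) for all $y\perp x_k$ says that $f_k\perp W_k(x)$.
\end{proof}

So at a strict equilibrium, $q^*$ is the only state of type $b_k$ that player $k$ can reach alone. For any other state within that player's reach, the probability of the outcome $b_k$ is reduced by exactly the factor $\cos^2\theta_{(q,q^*)}$.

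Other choices of strategies or preferences need not provide a state $q^*$. In the following two examples $G$ is the identity, and the two players choose unit vectors $v$ and $w$. The targets are orthonormal, so a different choice of $G$ would turn them into computational basis states.

\begin{example}[Real amplitudes]
For two qubits, let
\[
b_1=\frac{|00\rangle+|11\rangle}{\sqrt2},\qquad b_2=\frac{|01\rangle-|10\rangle}{\sqrt2}.
\]
If $v$ and $w$ must be real, player 1 replies with $v=\pm w$ and player 2 replies with $w\perp v$. There is no equilibrium. Over $\C$ there are two, given by $w=\bar v=(1,\pm i)/\sqrt2$. Hence no argument that works equally well in real Hilbert spaces can prove Theorem~\ref{thm:main}.
\end{example}

\begin{example}[Two favorite outcomes]
For two qutrits, let
\[
b_1=\frac{|00\rangle+|11\rangle+|22\rangle}{\sqrt3},\qquad
b_2=\frac{|01\rangle+|12\rangle}{\sqrt2},\qquad
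b_3=\frac{|10\rangle-i|21\rangle}{\sqrt2}.
\]
Player 1 maximizes the probability of $b_1$. Player 2 maximizes the total probability of $b_2$ and $b_3$, which is $\lambda/2$ with
\[
\lambda=|\alpha|^2+|\beta|^2,\qquad \alpha=v_0w_1+v_1w_2,\qquad\beta=v_1w_0+iv_2w_1 .
\]
Suppose that $(v,w)$ is an equilibrium. The best reply of player 1 is unique up to phase, so we may take $v=\bar w$. Player 2 can obtain a positive payoff against every $v$, so $\lambda>0$. The Lagrange conditions of player 2 in the coordinates $w_0$ and $w_2$ are
\[
\bar\beta v_1=\lambda v_0,\qquad\bar\alpha v_1=\lambda v_2 .
\]
If $v_1=0$, they give $v=0$. So we may choose the phase to make $v_1=w_1=r>0$. Substituting into the definitions of $\alpha$ and $\beta$ gives
\[
\kappa\alpha=\bar\beta,\qquad\kappa\beta=i\bar\alpha,\qquad\text{where }\kappa=\lambda/r^2-1\in\mathbb R .
\]
Then $\kappa^2\bar\alpha=i\bar\alpha$, so $\alpha=\beta=0$. This contradicts $\lambda>0$, and the game has no equilibrium in pure states.

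Since $X$ is compact, the set of payoff operators that admit a pure equilibrium is closed. Nonexistence therefore persists under small perturbations, including ones that make both players rank all nine outcomes of a basis strictly.
\end{example}

\section{Discussion}

Players who each pursue one outcome of a quantum process can reach equilibrium without randomizing, in every format but possibly two. The proof of Theorem~\ref{thm:main} uses only the vectors $f_k=G^\dagger b_k$. It therefore holds for any linear map $G$ from $\HH$ into a Hilbert space, for example a circuit with fixed ancillas. The proof is not constructive, and we have not addressed the cost of finding an equilibrium for three or more players.

We have not settled the formats $2\times2\times3\times4$ and $3\times5\times6$. In these formats the signed count is zero, so almost every game has an even number of equilibria. We do not know whether that number can be zero.

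\begin{thebibliography}{99}

\bibitem{APS} H. Abo, I. Portakal and L. Sodomaco, \emph{A vector bundle approach to Nash equilibria}, arXiv:2504.03456 (2025).

\bibitem{BT} R. Bott and L. W. Tu, \emph{Differential Forms in Algebraic Topology}, Springer, 1982.

\bibitem{EG} S. Even and J. Gillis, \emph{Derangements and Laguerre polynomials}, Math. Proc. Cambridge Philos. Soc. 79 (1976), 135--143.

\bibitem{FZ} D. Foata and D. Zeilberger, \emph{Laguerre polynomials, weighted derangements, and positivity}, SIAM J. Discrete Math. 1 (1988), 425--433.

\bibitem{FO} S. Friedland and G. Ottaviani, \emph{The number of singular vector tuples and uniqueness of best rank-one approximation of tensors}, Found. Comput. Math. 14 (2014), 1209--1242.

\bibitem{GKZ} I. M. Gelfand, M. M. Kapranov and A. V. Zelevinsky, \emph{Discriminants, Resultants, and Multidimensional Determinants}, Birkh\"auser, 1994.

\bibitem{Glicksberg} I. L. Glicksberg, \emph{A further generalization of the Kakutani fixed point theorem, with application to Nash equilibrium points}, Proc. Amer. Math. Soc. 3 (1952), 170--174.

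\bibitem{GP} V. Guillemin and A. Pollack, \emph{Differential Topology}, Prentice-Hall, 1974.

\bibitem{Khan} F. S. Khan, \emph{Nash equilibrium quantum states and optimal quantum data classification}, arXiv preprint, February 2015.

\bibitem{KH} F. S. Khan and T. S. Humble, \emph{Nash embedding and equilibrium in pure quantum states}, arXiv:1801.02053 (2018).

\bibitem{KP1} F. S. Khan and S. J. D. Phoenix, \emph{Gaming the quantum}, Quantum Inf. Comput. 13 (2013), 231--244.

\bibitem{KP2} F. S. Khan and S. J. D. Phoenix, \emph{Mini-maximizing two qubit quantum computations}, Quantum Inf. Process. 12 (2013); arXiv:1304.0748.

\bibitem{LBS} C. Lin, V. B. Bulchandani and S. L. Sondhi, \emph{Nash states versus eigenstates for many-body quantum systems}, arXiv:2405.21011 (2024).

\bibitem{MM} R. D. McKelvey and A. McLennan, \emph{The maximal number of regular totally mixed Nash equilibria}, J. Econom. Theory 72 (1997), 411--425.

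\bibitem{Meyer} D. A. Meyer, \emph{Quantum strategies}, Phys. Rev. Lett. 82 (1999), 1052--1055.

\bibitem{Szego} G. Szeg\H{o}, \emph{Orthogonal Polynomials}, 4th ed., American Mathematical Society, 1975.

\bibitem{Tesfatsion} L. Tesfatsion, \emph{Pure strategy Nash equilibrium points and the Lefschetz fixed point theorem}, Internat. J. Game Theory 12 (1983), 181--191.

\bibitem{Vidunas} R. Vidunas, \emph{Counting derangements and Nash equilibria}, arXiv:1401.5400 (2014).

\end{thebibliography}

\end{document}
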